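\documentclass[abstract]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\rev}{^{\mathrm{rev}}}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\equals}{equals}
\DeclareMathOperator{\bottom}{bottom}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\bl}{bl}
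\DeclareMathOperator{\type}{type}

\title{A real-time automata characterisation for\\ multiple context-free languages, with sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $k$-multiple context-free language is recognised by a $(2k-1)$-restricted tree stack automaton without $\eps$-transitions. Conversely, a tree stack automaton that enters each stack position $o(\log\log n)$ times on inputs of length $n$ recognises a multiple context-free language. Both bounds are optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Pushdown automata characterise the context-free languages even when they have to work in \emph{real time}, i.e.\ to read one input symbol in every step. This follows from the normal form of Greibach \cite{Gre65}, whose two-sided version is due to Rosenkrantz \cite{Ros67}.

For multiple context-free grammars (MCFGs) \cite{SMFK91}, an automaton model was given by Denkinger \cite{Den16}, building on thread automata \cite{Vil02}. He proved that MCFGs of fan-out $k$ are equivalent to \emph{$k$-restricted} tree stack automata, which enter each position of their stack at most $k$ times from below. This theorem has since been used to prove closure properties \cite{KS17,DEFL25b} and a substitution lemma \cite{DEFL25a}, and a further characterisation by systems of bounded special treewidth has been found \cite{ABSSZ25}. Denkinger's automata may, however, walk arbitrarily far through the stack without reading any input.

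Two known normal forms bear on this problem. Lexicalisation places a terminal in each rule and preserves the fan-out \cite{EMM17}. It does not give real time, since the automaton may pass through a rule without meeting that terminal. Closest to our work is the theorem of Engelfriet, Heyker, and Leih \cite{EHL94} that context-free graph languages of bounded degree are generated by apex graph grammars. Context-free graph grammars and MCFGs generate the same string languages \cite{EH91,Wei92}, so a Greibach-like normal form for MCFGs with \emph{some} larger fan-out should be regarded as implicit there. To our knowledge, it has not been determined whether the fan-out has to grow, or by how much.

We determine the exact cost of real time. Every MCFG of fan-out $k$ has a double Greibach normal form of fan-out $2k-1$ (Section~\ref{sec:nf}), and hence an equivalent $(2k-1)$-restricted real-time automaton (Section~\ref{sec:upper}). For every $k\ge2$, the bound $2k-2$ does not suffice, even if $o(n)$ consecutive $\eps$-transitions are allowed on inputs of length $n$ (Section~\ref{sec:lower}). We also strengthen the other direction of the characterisation: the constant bound on the number of entries can be relaxed to $o(\log\log n)$, but not to $O(\log\log n)$ (Section~\ref{sec:gap}). Theorem~\ref{thm:main} collects these results.

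\section{Preliminaries}

Our notation mostly follows \cite{Den16}. We write $[n]=\{1,\dots,n\}$, and $v\rev$ for the reversal of a word $v$. Logarithms have base 2. The positions of a tree form a finite prefix-closed subset of $\N_+^*$. We also view a tree as an undirected graph in which each position is adjacent to its children.

\subsection{Multiple context-free grammars}

An \emph{MCFG} $G=(N,\Sigma,I,R)$ consists of a finite set $N$ of non-terminals, each with a \emph{fan-out} in $\N_+$, an alphabet $\Sigma$ of terminals, a set $I$ of initial non-terminals of fan-out~1, and a finite set $R$ of rules
\[ A\to[u_1,\dots,u_s](A_1,\dots,A_\ell). \]
Here $s$ is the fan-out of $A$. The \emph{components} $u_1,\dots,u_s$ are words over $\Sigma$ and the variables $x_i^j$, where $i\in[\ell]$ and $j$ is at most the fan-out of $A_i$. Each variable occurs at most once in $u_1\cdots u_s$. The expression $[u_1,\dots,u_s]$ denotes the function on tuples of words that substitutes the $j$-th component of its $i$-th argument for $x_i^j$.

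A \emph{derivation} from $A$ is a tree $d=r(d_1,\dots,d_\ell)$, where $r$ is a rule as above and $d_i$ is a derivation from $A_i$. It generates $\sem d=[u_1,\dots,u_s](\sem{d_1},\dots,\sem{d_\ell})$. The language $L(G)$ consists of the words generated from initial non-terminals. If all fan-outs are at most $k$, then $G$ is a \emph{$k$-MCFG} and $L(G)$ is a \emph{$k$-MCFL}.

Every $k$-MCFG is equivalent to a \emph{non-deleting} $k$-MCFG, in which each variable of each rule occurs exactly once \cite[Lem.~2.2]{SMFK91}. \emph{All grammars below are non-deleting.} We also use that every MCFL has a semilinear Parikh image \cite{VWJ87}.

\subsection{Tree stack automata}

A \emph{tree stack} over an alphabet $\Gamma$ is a tree with root label $@\notin\Gamma$ and all other labels in $\Gamma$, together with a position $\rho$, the \emph{pointer}. The \emph{predicates} are $\bottom$ (true if $\rho=\eps$), $\equals(\gamma)$ (true if $\rho$ has label $\gamma$), and the predicate that always holds. The \emph{instructions} are:
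\begin{itemize}
\item $\id$, which does nothing, and $\set(\gamma)$, which requires $\rho\ne\eps$ and relabels $\rho$ with $\gamma$;
\item $\push_i(\gamma)$, which requires $\rho i$ to be absent, creates it with label $\gamma$, and moves there;
\item $\up_i$, which requires $\rho i$ to be present and moves there;
\item $\down$, which requires $\rho\neq\eps$ and moves to the parent of $\rho$.
\end{itemize}

A \emph{tree stack automaton} (TSA) $\M=(Q,\Gamma,\Sigma,q_{\mathrm i},\delta,Q_{\mathrm f})$ has a finite set $Q$ of states and a finite set $\delta$ of transitions $(q,\omega,p,f,q')$. Such a transition is applicable in state $q$ if the predicate $p$ holds and the instruction $f$ is defined. It reads $\omega\in\Sigma\cup\{\eps\}$, executes $f$, and leads to $q'$. A \emph{valid run} is a sequence $\theta\in\delta^*$ that can be executed from $q_{\mathrm i}$ and the one-node stack and that ends in $Q_{\mathrm f}$. It reads a word $\sem\theta$, and $L(\M)$ is the set of these words. Positions are never deleted, and we call the final tree the \emph{stack of $\theta$}.

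A run \emph{enters} a position whenever it moves there by $\push$ or $\up$. A TSA is \emph{$k$-restricted} if no valid run enters a position more than $k$ times, and \emph{restricted} if this holds for some $k$. It is in \emph{stack normal form} if all valid runs end at the root.

\begin{theorem}[{\cite[Thm.~4.12 of the extended version]{Den16}}]\label{thm:den}
For each $k\in\N_+$, the $k$-restricted TSA recognise exactly the $k$-MCFLs.
\end{theorem}

\section{Real-time tree stack automata}

\begin{definition}
A TSA $\M$ is \emph{real-time} if none of its transitions reads $\eps$. It has \emph{delay $f$} if every $w\in L(\M)$ has a valid run with at most $f(|w|)$ consecutive $\eps$-transitions. By $\ent_\M(n)\in\N\cup\{\infty\}$ we denote the supremum of the number of times that a position is entered, over all valid runs that read at most $n$ symbols.
\end{definition}

\begin{example}\label{ex:fold}
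The rules
\[ S\to[x_1^1\#x_1^2](A),\qquad A\to[\sigma x_1^1\sigma,\ \sigma x_1^2](A)\quad(\sigma\in\{0,1\}),\qquad A\to[\#,\eps]() \]
generate the words $v\#v\rev\#v$. An automaton that follows the derivation climbs a branch on $v$, descends on $v\rev$, and climbs again on $v$. To return to the root, it then needs about $|v|$ transitions that read nothing. We can avoid them by folding the branch in the middle. The rules
\[ A'\to[\sigma x_1^1\sigma',\ \sigma'x_1^2\sigma,\ \sigma x_1^3\sigma'](A') \]
build $(v,v\rev,v)$ from both ends. Now every move along the branch can read a symbol, but the fan-out has grown from 2 to 3.
\end{example}

\subsection{Crossing sequences}

Crossing sequences are a classical tool for Turing machines \cite{Hen65}. For TSA, an exchange argument like the following one underlies \cite{DEFL25a}.

Let $\theta$ be a valid run. The \emph{site} of an occurrence of a transition in $\theta$, and of the symbol it reads, is the pointer just before its execution. A \emph{move} is a transition with a $\push$-, $\up$-, or $\down$-instruction. An edge $e=\{\rho,\rho i\}$ splits the stack of $\theta$ into the \emph{inside} of $e$, which is the subtree at $\rho i$, and the \emph{outside}. The \emph{crossing sequence} of $e$ is the word over $\delta$ formed by the moves along $e$. Cutting $\theta$ after each of these moves gives the \emph{segments} $\theta=\theta_0\theta_1\theta_2\cdots$. The sites of the odd segments are inside $e$, and those of the even segments are outside. Only the last segment can be empty.

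\begin{lemma}\label{lem:exchange}
Let $\theta,\theta'$ be valid runs, and let $e,e'$ be edges of their respective stacks with the same crossing sequence. Then $\theta_0'\theta_1\theta_2'\theta_3\cdots$ is a valid run. Its stack consists of the outside of $e'$ and the inside of $e$, and all its edges keep their crossing sequences.
\end{lemma}
\begin{proof}
Odd segments inspect and change only the inside. Even segments inspect and change only the outside, except that the first crossing creates the inner end of the edge and later ones require it to exist. The first crossing is the same $\push$-transition in both runs. The state after each crossing is the target state of that transition, so it is also the same in both runs. By induction, each segment can thus be executed as in its original run. The last state is that of $\theta$ or of $\theta'$.
\end{proof}

For a given TSA, we let $\Delta\ge1$ bound the child indices in its instructions, and we put $B=|Q|(|\Gamma|+1)$. As long as the pointer does not move, at most $B$ different pairs of a state and a tree stack can occur.

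\subsection{A normal form}\label{sec:nf}

\begin{definition}
An MCFG is in \emph{double Greibach normal form} if every component of every rule begins and ends with a terminal. A component may be a single terminal.
\end{definition}

\begin{quote}\emph{Throughout Section~\ref{sec:nf}, $G=(N,\Sigma,I,R)$ is a $k$-MCFG whose rules have at most $\ell_G$ non-terminals on the right-hand side.}\end{quote}

A \emph{piece} is a tree formed like a derivation, except that one leaf other than the root may be a \emph{hole}, labelled with a non-terminal. A hole of fan-out $s'$ evaluates to a tuple $(y^1,\dots,y^{s'})$ of fresh symbols. A piece $c$ thus evaluates to a tuple $\sem c$ in which each of these symbols occurs exactly once.

The \emph{blocks} of $c$ are the maximal non-empty terminal factors of the components of $\sem c$. Listed from left to right, they form the tuple $\bl(c)$. The \emph{pattern} of $c$ is $\sem c$ with each block replaced by $\bullet$. The \emph{type} of $c$ consists of its pattern, the non-terminal at its root, and the non-terminal at its hole, if any. By a type we always mean the type of some piece, and its \emph{width} is the number of blocks. There are finitely many types, and they can be computed bottom-up.

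A piece, and likewise its type, is \emph{narrow} if it has no hole or if some component of its pattern begins or ends with some $y^j$. \emph{A narrow type has width at most $2k-1$.} Indeed, without a hole the width is at most $k$. With a hole, at most $k$ symbols $y^j$ cut at most $k$ components into at most $2k$ terminal words, and one of these is empty.

A \emph{template} $H$ is formed like a piece, except that nodes other than the root may also be labelled with narrow types. A type is used like a rule that leads from its root non-terminal to its hole non-terminal, or to no non-terminal if there is no hole. Number the nodes that carry types of positive width in pre-order, and let $t_1,\dots,t_\ell$ be their labels. To evaluate $H$, we let each type act by its pattern: $y^m$ stands for the $m$-th component of the argument, and the $j$-th $\bullet$ at the $i$-th numbered node is replaced by $x_i^j$. Treating the $x_i^j$ like terminals, we obtain $\type(H)$ and the blocks $u_1,\dots,u_s$ of $H$. Each $x_i^j$ occurs exactly once in them.

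An \emph{instance} of $H$ is a piece $c$ obtained by replacing each type in $H$ by a piece of that type. Let $c_i$ be the piece used for the $i$-th numbered node. Then $\sem c$ arises from $\sem H$ by substituting the $j$-th block of $c_i$ for $x_i^j$. Since blocks are non-empty,
\begin{equation}\label{eq:instance}
\type(c)=\type(H)\qquad\text{and}\qquad \bl(c)=[u_1,\dots,u_s](\bl(c_1),\dots,\bl(c_\ell)).
\end{equation}
We call $H$ \emph{admissible} if it has at most $8k(\ell_G+1)+1$ nodes and each of its blocks begins and ends with an element of $\Sigma$.

\begin{lemma}\label{lem:split}
Every narrow piece is an instance of an admissible template.
\end{lemma}
\begin{proof}[Proof idea]\let\qed\relax
We keep the nodes that produce the ends of the blocks and collapse the rest. Similar recursions produce tree-partitions and domino tree decompositions of graphs of bounded degree \cite{DO95,BE97}. The additional point here is that the way to the end of a block emits no terminal, which makes the collapsed parts narrow again.
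\end{proof}
\begin{proof}
Let $c$ be narrow, and let $\eta$ be the position of its hole, if it has one. Mark the root, the parent of $\eta$, and, for each block, the nodes whose rules contribute its first and its last terminal. At most $2+2(2k-1)=4k$ positions are marked. Let $Z$ be their closure under longest common prefixes. Then $|Z|\le8k$.

Deleting $Z$ and $\eta$ leaves connected \emph{parts}. The root of each part has its parent in $Z$, so there are at most $\ell_G|Z|$ parts. Consider a position that is not in a given part but has its parent there. It is not $\eta$, so it belongs to $Z$. There is at most one such position, because the longest common prefix of two of them would lie both in the part and in $Z$. Thus each part is a piece, with a hole at that position if it exists.

We show that a part with root $\alpha$ and hole $\beta$ is narrow. Each component of $\sem c$ is spelled out by a walk in $c$ that starts and ends at the root. At a rule, the walk goes through the relevant component from left to right and emits its terminals. At a variable $x_i^j$, it moves to the $i$-th child, spells out the $j$-th component there, and returns. At $\eta$, it emits some $y^j$. Call a stretch of such a walk \emph{silent} if it emits no terminal.

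We claim that some silent stretch leads from outside the subtree at $\alpha$ into the subtree at $\beta$, or in the opposite direction.
\begin{enumerate}
\item Suppose that $\eta$ exists and lies in the subtree at $\beta$. As $c$ is narrow, there is a silent stretch between the root and $\eta$, which proves the claim.
\item Otherwise, $\eta$ is absent or lies outside the subtree at $\alpha$. Since $\beta\in Z$, the subtree at $\beta$ contains a marked position $\mu$. It is neither the root nor the parent of $\eta$, so it contributes the first or last terminal of a block. This terminal is adjacent to an end of a component or to some $y^j$. The stretch in between is silent and connects $\mu$ with the root or with $\eta$. Both lie outside the subtree at $\alpha$.
\end{enumerate}
A shortest stretch as in the claim runs between the parent of $\alpha$ and $\beta$, and all its other nodes are in the part. If it runs towards $\beta$, then a component of the part's pattern begins with some $y^j$. If it runs away from $\beta$, then a component ends with some $y^j$. Hence the part is narrow.

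Collapse each part to one node labelled with its type. The resulting template $H$ has at most $|Z|+\ell_G|Z|+1$ nodes, and $c$ is an instance of it. The first and last terminal of each block of $c$ come from nodes in $Z$. By \eqref{eq:instance}, no block of $H$ begins or ends with a variable.
\end{proof}

\begin{construction}\label{con:nf}
The non-terminals of the MCFG $\widehat G$ are the narrow types of positive width, and the fan-out of a type is its width. A type is initial if it has no hole and its root non-terminal is in $I$. For each admissible template $H$ whose type is a non-terminal, there is the rule
\[ \type(H)\to[u_1,\dots,u_s](t_1,\dots,t_\ell), \]
where $u_1,\dots,u_s$ are the blocks of $H$ and $t_1,\dots,t_\ell$ label its numbered nodes.
\end{construction}

\begin{proposition}\label{prop:nf}
$\widehat G$ is a $(2k-1)$-MCFG in double Greibach normal form, and $L(\widehat G)=L(G)\setminus\{\eps\}$.
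\end{proposition}
\begin{proof}
There are finitely many admissible templates, so the first claim holds by construction. For the second, it suffices to show that each non-terminal $t$ generates exactly the tuples $\bl(c)$ with $\type(c)=t$.

Every generated tuple has this form, by \eqref{eq:instance} and induction on the derivation in $\widehat G$. Here each type of width 0 in a template is replaced by an arbitrary piece of that type. Conversely, a piece $c$ of type $t$ is an instance of an admissible template by Lemma~\ref{lem:split}. The root of the template is a rule, so each $c_i$ has fewer rule occurrences than $c$. By induction, $t_i$ generates $\bl(c_i)$. By \eqref{eq:instance}, $t$ generates $\bl(c)$.
\end{proof}

\section{The equivalence of MCFG and restricted real-time TSA}

\subsection{Every $k$-MCFG has an equivalent $(2k-1)$-restricted real-time TSA}\label{sec:upper}

Our automaton will read the first terminal of a component while it enters a position, and the last one while it leaves. These must be two different occurrences. We therefore call a grammar in double Greibach normal form \emph{strict} if all its components have length at least 2.

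\begin{lemma}\label{lem:strict}
For each $K$-MCFG $G$ in double Greibach normal form, some strict $K$-MCFG generates $L(G)\setminus\Sigma$.
\end{lemma}
\begin{proof}
Call a component \emph{short} if it is a single terminal. The new non-terminals are the rules of $G$ that have a component that is not short. Those with left-hand side in $I$ are initial. For such a rule $r$, with right-hand side non-terminals $A_1,\dots,A_\ell$, and each choice of rules $r_i$ with left-hand side $A_i$, we form a rule from $r$ to $r_1,\dots,r_\ell$ as follows. Delete the short components of $r$. Replace each variable that refers to a short component of some $r_i$ by that terminal. Drop every $r_i$ that has only short components; such a rule has no variables and hence no children. Finally, renumber the variables.

By induction, $r$ generates exactly the tuples $\sem d$, without their short components, for the derivations $d$ of $G$ with root $r$. A derivation from $I$ generates a word of length 1 exactly if the component at its root is short.
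\end{proof}

The next construction adapts that of \cite[Sec.~4.1]{Den16}. The return address is never rewritten, since it can be recovered from the parent's rule.

\begin{construction}\label{con:tsa}
Let $G=(N,\Sigma,I,R)$ be strict. We add an auxiliary rule $\Box$ with the single component $x_1^1$. A rule $r'\in R$ \emph{fits} $(r,\kappa)$ if its left-hand side is the $\kappa$-th right-hand side non-terminal of $r$. It fits $(\Box,1)$ if its left-hand side is in $I$.

The stack symbols of $\M(G)$ are the triples $(r,\kappa,r')$ such that $r'$ fits $(r,\kappa)$. The states are the triples $\st{r,i,j}$, where $u_i$ is a component of $r\in R\cup\{\Box\}$ and $0\le j\le|u_i|$. The initial state is $\st{\Box,1,0}$ and the final state is $\st{\Box,1,1}$. A \emph{test for} $r\in R$ is a predicate $\equals(\gamma)$ where $\gamma$ has third entry $r$. The only test for $\Box$ is $\bottom$.

Let $u_i$ be a component of $r$, and let $p$ be a test for $r$. If the $j$-th symbol of $u_i$ is $\sigma\in\Sigma$ and $1<j<|u_i|$, there is the transition
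\[ (\st{r,i,j-1},\ \sigma,\ p,\ \id,\ \st{r,i,j}). \]
If the $j$-th symbol is $x_\kappa^m$, if $r'$ fits $(r,\kappa)$, and if the $m$-th component $v$ of $r'$ begins with $\sigma$ and ends with $\sigma'$, there are the transitions
\begin{align*}
&(\st{r,i,j-1},\ \sigma,\ p,\ \push_\kappa((r,\kappa,r')),\ \st{r',m,1}),\\
&(\st{r,i,j-1},\ \sigma,\ p,\ \up_\kappa,\ \st{r',m,1}),\\
&(\st{r',m,|v|-1},\ \sigma',\ \equals((r,\kappa,r')),\ \down,\ \st{r,i,j}).
\end{align*}
\end{construction}

\begin{lemma}\label{lem:tsa}
If $G$ is a strict $K$-MCFG, then $\M(G)$ is a $K$-restricted real-time TSA in stack normal form, and $L(\M(G))=L(G)$.
\end{lemma}
\begin{proof}
Every transition reads a terminal. Given a derivation $d$ from $I$, place its root at stack position 1 and follow the walk that spells out $\sem d$. Use $\push$ for the first entry to each position and $\up$ for the others. This is a valid run on $\sem d$.

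Conversely, take a valid run. Labels never change. Let $\varphi(\rho)$ be the third entry of the label at $\rho$, with $\varphi(\eps)=\Box$. The predicates ensure that each transition with site $\rho$ starts in a state with first entry $\varphi(\rho)$. Hence the label of $\rho\kappa$ is $(\varphi(\rho),\kappa,\varphi(\rho\kappa))$, and the final state is reached only at the root. In particular, each entry to a position $\rho\kappa$ begins an \emph{excursion} that ends with the next return to $\rho$.

Let an excursion start in $\st{r,i,j-1}$, where the $j$-th symbol of $u_i$ is $x_\kappa^m$. We claim that it goes through the $m$-th component of $\varphi(\rho\kappa)$ from left to right, reading each terminal and making one excursion for each variable, and that it ends in $\st{r,i,j}$. We use induction on its length. The rule $r'$ chosen on entry is $\varphi(\rho\kappa)$, since the next transition tests this. By the induction hypothesis, each $\id$-transition at $\rho\kappa$ and each inner excursion advances the state by one symbol. The excursion can end only at the last symbol of the component. Its $\down$-transition finds $r$ and $\kappa$ in the label and $m$ in the state. Since $x_\kappa^m$ occurs only once in $r$, it leads to $\st{r,i,j}$.

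Every variable of a rule occurs exactly once. By induction on $|\rho|$, each position $\rho\neq\eps$ is therefore entered exactly once for each component of $\varphi(\rho)$, and it has all the children that $\varphi(\rho)$ requires. So no position is entered more than $K$ times, $\rho\mapsto\varphi(1\rho)$ is a derivation $d$ from $I$, and the run reads $\sem d$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $L\setminus\{\eps\}$ is generated by a $K$-MCFG in double Greibach normal form, then $L$ is recognised by a $K$-restricted real-time TSA in stack normal form without $\set$-instructions. For every $k$-MCFL $L$, this holds with $K=2k-1$.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:strict} and~\ref{lem:tsa} cover the words of length at least 2. No transition leads to the initial state or starts in the final state. We may thus add a transition $(\st{\Box,1,0},\sigma,\bottom,\id,\st{\Box,1,1})$ for each $\sigma\in L\cap\Sigma$, and make the initial state final if $\eps\in L$. The last claim follows from Proposition~\ref{prop:nf}.
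\end{proof}

For comparison, we record what the same construction gives when the bound $k$ is kept.

\begin{lemma}\label{lem:linear}
Every $k$-MCFL is recognised by a $k$-restricted TSA with delay $O(n)$.
\end{lemma}
\begin{proof}
Put a fresh terminal at both ends of every component of a $k$-MCFG, apply Construction~\ref{con:tsa}, and replace that terminal by $\eps$ in the transitions. A derivation of $w$ with $m$ nodes gives a valid run of length at most $|w|+2km$.

Take a smallest derivation of $w$, and mark its root and all nodes that contribute a terminal. As in Lemma~\ref{lem:split}, it splits into $O(|w|+1)$ nodes and $O(|w|+1)$ pieces, now of width 0. Replacing such a piece by another of the same type preserves $w$. By minimality, the pieces have bounded size, so $m=O(|w|+1)$.
\end{proof}

\subsection{Some $k$-MCFG has no equivalent $(2k-2)$-restricted real-time TSA}\label{sec:lower}

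Let $k\ge2$ and $h=2k-1$. For $v\in\{0,1\}^*$, the \emph{gadget}
\[ g(v)=\#\,v\,\#\,v\rev\,\#\,v\,\#\cdots\#\,v\rev\,\#\,v\,\# \]
has $h$ \emph{copies} of $v$, of which every second one is reversed. Let
\[ L_k=\{\,\mathrm a\,g(v_1)\cdots\mathrm a\,g(v_m)\ \mathrm b\,g(v_{m+1})\cdots\mathrm b\,g(v_{2m})\mid m\ge1,\ v_i\in\{0,1\}^*\,\}. \]
This language is generated from $S$ by the following $k$-MCFG, where $\sigma\in\{0,1\}$:
\begin{align*}
S&\to[\mathrm a x_1^1x_2^1\mathrm b x_3^1](T,S,T), & S&\to[\mathrm a x_1^1\mathrm b x_2^1](T,T),\\
T&\to[\#x_1^1\#x_1^2\cdots\#x_1^k](A),\\
A&\to[\sigma x_1^1\sigma,\dots,\sigma x_1^{k-1}\sigma,\ \sigma x_1^k](A), & A&\to[\#,\dots,\#]().
\end{align*}

\begin{quote}\emph{Throughout Section~\ref{sec:lower}, $\M$ is an arbitrary TSA with $L(\M)=L_k$.}\end{quote}

A valid run is \emph{thin} if it enters no position more than $2k-2$ times. A thin run crosses every edge fewer than $2h$ times.

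The plan is as follows. While a thin run reads a suitable gadget, it travels $h$ times between the ends of a long path in the stack. Since $h$ is odd, it finishes at the far end. The paths of two gadgets cannot share an edge. Without long sequences of $\eps$-transitions, the run can therefore never come back to compare the number of $\mathrm b$'s with the number of $\mathrm a$'s.

\begin{lemma}\label{lem:mix}
In the situation of Lemma~\ref{lem:exchange}, let $g$ and $g'$ be occurrences of gadgets in $\sem\theta$ and $\sem{\theta'}$. Suppose that, for each $i\in[h+1]$, their $i$-th $\#$'s are read in segments with the same index. Let $g_j$ and $g_j'$ be the portions of $g$ and $g'$ read in $\theta_j$ and $\theta_j'$. Then $g_0'g_1g_2'g_3\cdots$ is a gadget.
\end{lemma}
\begin{proof}
Both occurrences begin in the same segment and end in the same segment, and they contain everything that is read in the segments in between. So the mixed word is a factor of $\sem{\theta_0'\theta_1\theta_2'\cdots}\in L_k$. It contains no $\mathrm a$ or $\mathrm b$, it begins and ends with $\#$, and it has exactly $h+1$ symbols $\#$. Every such factor is a gadget.
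\end{proof}

Consider an occurrence of $g(zuz)$ with $z\ne\eps$. The \emph{head} of a copy consists of the symbols that stem from the first $z$, together with the adjacent $\#$. The \emph{tail} is defined in the same way from the second $z$. With its two delimiters, an odd copy thus begins with its head $\#z$ and ends with its tail $z\#$. An even copy begins with its tail $\#z\rev$ and ends with its head $z\rev\#$.

The \emph{span} of a head or tail is the factor of the run from the transition that reads its first symbol to the one that reads its last. Its \emph{trace} is the set of all sites in its span. Traces are connected.

\begin{lemma}\label{lem:anchor}
There is a word $z\in\{0,1\}^+$ such that, for every thin run and every occurrence of a gadget $g(zuz)$ in the word it reads, the traces of the $h$ heads have a common position, and so do the traces of the $h$ tails.
\end{lemma}
\begin{proof}
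Suppose that $z$ fails, and fix a run and an occurrence that witness this. Pairwise intersecting subtrees of a tree have a common node. So two heads, or two tails, have disjoint traces. Hence there are an edge $e$ and copies $i,j$ such that the trace for copy $i$ is inside $e$ and the trace for copy $j$ is outside. Each of the two spans then lies within one segment, which is odd for $i$ and even for $j$.

The \emph{signature} of the witness consists of the crossing sequence of $e$, the numbers $i$ and $j$, the choice between heads and tails, and the indices of the segments in which the $h+1$ symbols $\#$ are read. As the run is thin, the number of signatures is bounded independently of $z$.

Let $z$ and $z'$ have equal length and fail with the same signature. Lemma~\ref{lem:mix} yields a gadget $g(v)$. In the case of heads, its $i$-th copy has the head from the first witness and its $j$-th copy has the head from the second. Thus $v$ begins with both $z$ and $z'$. In the case of tails, $v$ ends with both. So $z=z'$. Only boundedly many words of each length can therefore fail, and some sufficiently long word does not.
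\end{proof}

Fix such a $z$. For an occurrence of $g(zuz)$ in a thin run, a \emph{spine} is the path from a common position $s$ of the head traces to a common position $t$ of the tail traces.

\begin{lemma}\label{lem:spine}
In a thin run, the following hold.
\begin{enumerate}
\item Spines of different occurrences have no common edge.
\item Let $P$ be a spine of an occurrence of $g(zuz)$, and let $F$ be a connected component of the stack without $P$. No symbol occurrence of $u$ has all its $h$ copies read at sites in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each copy, choose a transition with site $s$ in the span of its head and one with site $t$ in the span of its tail. The \emph{passage} of the copy extends from the earlier of the two, included, to the later, excluded. It moves the pointer from one end of the spine to the other and reads that copy of $u$. Spans of neighbouring copies share only the transition that reads the $\#$ between them. Hence all passages, of the same or of different occurrences, are disjoint.

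Each passage crosses every edge of its spine, so an edge on two spines would be crossed at least $2h$ times. Further, $F$ is joined to $P$ by a single edge, and a passage that visits $F$ crosses this edge at least twice. If all $h$ passages visited $F$, there would again be at least $2h$ crossings.
\end{proof}

\begin{lemma}\label{lem:long}
There is a $\lambda>0$ such that, for all large $n$, some $u\in\{0,1\}^n$ has the following property: every spine of every occurrence of $g(zuz)$ in every thin run has more than $\lambda n$ positions.
\end{lemma}
\begin{proof}[Proof idea]\let\qed\relax
What happens on the spine determines $u$, and a short spine allows fewer than $2^n$ behaviours.
\end{proof}
\begin{proof}
Let $g$ be an occurrence of $g(zuz)$ in a thin run, with $|u|=n$, and let $P$ be a spine with $p$ positions. At most $C_1p$ moves start or end on $P$, where $C_1=2h(\Delta+1)$.

Consecutive transitions with the same site read at most $B$ symbols of any one copy. Otherwise, two of the reading transitions would start with the same state and tree stack. Cutting out this loop would shorten just that copy and give a valid run on a word outside $L_k$. There are at most $C_1p+1$ maximal sequences of transitions with a constant site on $P$. Hence at most $Cp$ symbols of $g$ are read on $P$, where $C=(C_1+1)(hB+h+1)$.

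The \emph{record} of $P$ consists of
\begin{enumerate}
\item[(a)] the sequence of all moves of the run that start or end on $P$, each annotated with whether it starts on $P$, ends on $P$, or both;
\item[(b)] for each of these moves, the number of symbols of $g$ read up to and including it;
\item[(c)] the sequence of the symbols of $g$ that are read on $P$.
\end{enumerate}

Call an edge with exactly one end on $P$ a \emph{boundary edge}. The pointer first meets $P$ at the position $\rho$ of $P$ that is nearest to the root. Whenever it leaves $P$, it can return only along the same edge. Thus (a) determines, move by move, the address of the pointer relative to $\rho$ while it is on $P$. Name each boundary edge by the relative address of its end on $P$ and by its direction, which is a child index or ``parent''. Then (a) determines the names of the boundary edges and which moves cross each of them.

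A move precedes the transition that reads the $y$-th symbol of $g$ exactly if its number in (b) is less than $y$. So (a) and (b) determine whether this symbol is read on $P$. For each boundary edge, they also determine the index of the segment in which it is read.

We claim that the record determines $u$. Let $u,u'\in\{0,1\}^n$ have spines with the same record, and let $x\in[n]$. If a copy of the $x$-th symbol is read on the spine, then $u$ and $u'$ agree at $x$ by (c). Otherwise, by Lemma~\ref{lem:spine}(2), some boundary edge separates the sites of two of its copies. Apply Lemma~\ref{lem:mix} to this edge and the edge of the same name in the other run. The two gadgets are cut at the same places. The mixed gadget therefore has the $x$-th symbol of $u$ in one copy and the $x$-th symbol of $u'$ at the corresponding place of another copy. So these symbols agree, which proves the claim.

Now put $\ell=\lceil C\lambda n\rceil$. The sequence (b) is non-decreasing. Hence the number of records with $p\le\lambda n$ is at most
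\[ (3|\delta|+1)^\ell\binom{|g|+\ell}{\ell}4^\ell\ \le\ \Bigl(C_2\,\frac{|g|+\ell}{\ell}\Bigr)^{\ell},\qquad C_2=12(3|\delta|+1). \]
Since $|g|=hn+O(1)$, the $n$-th root of the right-hand side tends to $(C_2(1+h/(C\lambda)))^{C\lambda}$. This is less than 2 for small $\lambda>0$. For large $n$ there are then fewer than $2^n$ such records, so some $u$ has none.
\end{proof}

\begin{proposition}\label{prop:lower}
There are a $\lambda'>0$ and infinitely many $w\in L_k$ such that every valid run of $\M$ on $w$ enters some position at least $2k-1$ times or contains at least $\lambda'|w|$ consecutive $\eps$-transitions.
\end{proposition}
\begin{proof}
Let $m_0$ exceed twice the number of words over $\delta$ of length less than $2h$. For large $n$, take $u$ from Lemma~\ref{lem:long} and put
\[ w_m=(\mathrm a\,g(zuz))^m(\mathrm b\,g(zuz))^m\quad(m\in[m_0]),\qquad D=\Bigl\lfloor\frac{\lambda n-2}{4(|z|+1)}\Bigr\rfloor. \]
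Both $D$ and $|w_m|$ are $\Theta(n)$. It thus suffices to refute the assumption that every $w_m$ has a thin run without $D$ consecutive $\eps$-transitions.

Consider such a run on $w_m$. For $i\in[2m]$, let $P_i$ be a spine of the $i$-th gadget, leading from $s_i$ to $t_i$. Let $o_i$ be the site of the $\mathrm a$ or $\mathrm b$ just before this gadget. Consecutive symbols are read at most $D$ steps apart. Each gadget begins with a head and, as $h$ is odd, ends with a tail. With $E=(|z|+1)D$, we get
\[ \operatorname{dist}(o_i,s_i)\le E\quad(i\le 2m),\qquad \operatorname{dist}(t_i,o_{i+1})\le E\quad(i<2m). \]

The spine $P_i$ has more than $\lambda n\ge4E+2$ positions. So it has an edge $e_i$ with at least $2E$ edges of $P_i$ on either side. Removing $e_i$ splits the stack into connected sets $U_i\ni s_i$ and $V_i\ni t_i$. They contain all positions within distance $2E$ of $s_i$ and of $t_i$, respectively. Hence $o_i\in U_i$, and for $i<2m$,
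\[ o_{i+1},s_{i+1}\in V_i\qquad\text{and}\qquad t_i\in U_{i+1}. \]
By Lemma~\ref{lem:spine}(1), $P_{i+1}$ avoids $e_i$ and $P_i$ avoids $e_{i+1}$. Thus $P_{i+1}\subseteq V_i$ and $P_i\subseteq U_{i+1}$. The connected set $V_{i+1}$ therefore contains neither end of $e_i$, but it contains $t_{i+1}\in V_i$. So $V_{i+1}\subseteq V_i$ and $U_i\subseteq U_{i+1}$.

It follows that $o_1,\dots,o_m\in U_m$ and $o_{m+1},\dots,o_{2m}\in V_m$. In other words, all $\mathrm a$'s are read on one side of $e_m$ and all $\mathrm b$'s on the other. By the choice of $m_0$, there are $m\ne m'$ for which these edges have the same crossing sequence, with the $\mathrm a$'s inside in both runs or outside in both. Lemma~\ref{lem:exchange} gives a valid run that reads different numbers of $\mathrm a$'s and $\mathrm b$'s, a contradiction.
\end{proof}

We did not assume that $\M$ is restricted. The lower bound therefore also applies to the weaker notion of restriction in \cite{DEFL25a}, which constrains only one valid run per word.

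\subsection{Every TSA with $o(\log\log n)$ entries has an equivalent MCFG}\label{sec:gap}

One-tape Turing machines have a gap between bounded and logarithmic crossing sequences, see \cite{Pig09}. We carry the argument over to tree stacks, where branching costs a second logarithm. As in the definition of restricted TSA, all valid runs are counted.

\begin{proposition}\label{prop:gap}
If $\ent_\M(n)=o(\log\log n)$, then $\M$ is restricted.
\end{proposition}
\begin{proof}
Suppose that $\M$ is not restricted. Then, for infinitely many $j\ge1$, there is a valid run in which the largest number of entries to a position is exactly $j$. Let $\theta$ be a shortest such run, and let $\rho$ be entered $j$ times. At most $J=(|\delta|+1)^{2j}$ different crossing sequences occur in $\theta$.

Suppose that a branch of the stack has more than $2J$ edges. Then two of them have the same crossing sequence and lie either both or neither on the path from the root to $\rho$. By Lemma~\ref{lem:exchange}, we can combine the outside of the one nearer to the root with the inside of the other. The resulting valid run is shorter. It has no new crossing sequences, and it retains that of the edge from $\rho$ to its parent. This contradicts the choice of $\theta$.

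The stack thus has at most $(\Delta+1)^{2J}$ positions, and $\theta$ has at most $2j(\Delta+1)^{2J}$ moves. By minimality, $\theta$ never makes $B$ consecutive transitions without a move. Hence
\[ |\sem\theta|\le B\bigl(2j(\Delta+1)^{2J}+1\bigr)\le n_j:=2^{2^{Cj}} \]
for some $C\in\N_+$ that depends only on $\M$. So $\ent_\M(n_j)\ge j=(\log\log n_j)/C$ for infinitely many $j$.
\end{proof}

\begin{example}\label{ex:loglog}
We describe a TSA $\M$ that makes depth-first sweeps through the subtree at position 1. Each sweep enters every position once. A label records whether its node is position 1, a first child, or a second child, whether it is a leaf, and whether it is \emph{alive}.

The first sweep guesses a tree in which each node has zero or two children. It makes all nodes alive and reads one $\mathrm a$ per node. Later sweeps read nothing.

Next come any number of \emph{halving sweeps}. The \emph{rank} of a node is the number of nodes on the path from position 1 to it, inclusive, that were alive when the sweep began. The state keeps the parity of the current rank. The sweep blocks at a leaf of odd rank, and it kills each alive node of odd rank just before returning to its parent. A successful halving sweep thus exactly halves the number of alive nodes on every branch. A last sweep checks that every branch has exactly one alive node.

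A run with $j$ halving sweeps succeeds exactly if every branch has $2^j$ nodes. It enters each position other than the root $j+2$ times. Therefore
\[ L(\M)=\{\mathrm a^{2^{2^j}-1}\mid j\in\N\}\qquad\text{and}\qquad\ent_\M(n)\le\log\log(n+1)+2\quad(n\ge1). \]
This language is not semilinear, so it is not an MCFL.
\end{example}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(A)] For every language $L\subseteq\Sigma^*$, these statements are equivalent:
\begin{enumerate}
\item[1.] $L$ is generated by an MCFG.
\item[2.] $L$ is recognised by a restricted real-time TSA.
\item[3.] $L$ is recognised by a TSA $\M$ with $\ent_\M(n)=o(\log\log n)$.
\end{enumerate}
The equivalence fails if $o(\log\log n)$ is replaced by $O(\log\log n)$.
\item[(B)] For all $k,K\in\N_+$, these statements are equivalent:
\begin{enumerate}
\item[1.] $K\ge2k-1$.
\item[2.] For every $k$-MCFL $L$, some $K$-MCFG in double Greibach normal form generates $L\setminus\{\eps\}$.
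\item[3.] Every $k$-MCFL is recognised by a $K$-restricted real-time TSA.
\item[4.] Every $k$-MCFL is recognised by a $K$-restricted TSA with delay $o(n)$.
\end{enumerate}
\end{enumerate}
In both parts, the real-time TSA can be chosen in stack normal form and without $\set$-instructions.
\end{theorem}
\begin{proof}
In (A), Proposition~\ref{prop:upper} gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. Proposition~\ref{prop:gap} and Theorem~\ref{thm:den} give $3\Rightarrow1$. Example~\ref{ex:loglog} shows that $O(\log\log n)$ does not suffice.

In (B), Proposition~\ref{prop:nf} gives $1\Rightarrow2$, Proposition~\ref{prop:upper} gives $2\Rightarrow3$, and $3\Rightarrow4$ is immediate. If $K\le2k-2$, then $k\ge2$, and every valid run of a $K$-restricted TSA for $L_k$ is thin. By Proposition~\ref{prop:lower}, this TSA does not have delay $o(n)$. This proves $4\Rightarrow1$. The last claim is part of Proposition~\ref{prop:upper}.
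\end{proof}

\section{Conclusion}

The multiple context-free languages are recognised by restricted tree stack automata that read a symbol in every step and never change a stack label. Allowing $\eps$-transitions, relabelling, and $o(\log\log n)$ entries per position adds no further languages.

For fixed fan-out $k$, the worst-case delay of $K$-restricted automata is now known for every $K\ge k$. It is linear for $k\le K\le2k-2$ (Lemma~\ref{lem:linear} and Proposition~\ref{prop:lower}) and zero for $K\ge2k-1$. In particular, Theorem~\ref{thm:den} remains true for real-time automata with the same $k$ only if $k=1$. The lower bound also shows that the double Greibach normal form, unlike lexicalisation, forces the fan-out to almost double.

\begin{thebibliography}{ABSSZ25}
\bibitem[ABSSZ25]{ABSSZ25} C.~Aiswarya, P.~Baumann, P.~Saivasan, L.~Sch\"utze, and G.~Zetzsche. Bounded treewidth, multiple context-free grammars, and downward closures. arXiv:2512.01973, 2025.
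\bibitem[BE97]{BE97} H.~L. Bodlaender and J.~Engelfriet. Domino treewidth. \emph{J. Algorithms} 24, 1997.
\bibitem[DEFL25a]{DEFL25a} A.~Duncan, M.~Elder, L.~Frenkel, and M.~Lyu. A substitution lemma for multiple context-free languages. arXiv:2509.02117, 2025.
\bibitem[DEFL25b]{DEFL25b} A.~Duncan, M.~Elder, L.~Frenkel, and M.~Lyu. Permutation closure for multiple context-free languages. arXiv:2509.22239, 2025.
\bibitem[Den16]{Den16} T.~Denkinger. An automata characterisation for multiple context-free languages. \emph{Proc. DLT}, 2016. Extended version: arXiv:1606.02975.
\bibitem[DO95]{DO95} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory} 20, 1995.
\bibitem[EH91]{EH91} J.~Engelfriet and L.~Heyker. The string generating power of context-free hypergraph grammars. \emph{J. Comput. System Sci.} 43, 1991.
\bibitem[EHL94]{EHL94} J.~Engelfriet, L.~Heyker, and G.~Leih. Context-free graph languages of bounded degree are generated by apex graph grammars. \emph{Acta Inform.} 31, 341--378, 1994.
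\bibitem[EMM17]{EMM17} J.~Engelfriet, A.~Maletti, and S.~Maneth. Multiple context-free tree grammars: Lexicalization and characterization. arXiv:1707.03457, 2017.
\bibitem[Gre65]{Gre65} S.~A. Greibach. A new normal-form theorem for context-free phrase structure grammars. \emph{J. ACM} 12, 1965.
\bibitem[Hen65]{Hen65} F.~C. Hennie. One-tape, off-line Turing machine computations. \emph{Inform. Control} 8, 1965.
\bibitem[KS17]{KS17} R.~P. Kropholler and D.~Spriano. Closure properties in the class of multiple context free groups. arXiv:1709.02478, 2017.
\bibitem[Pig09]{Pig09} G.~Pighizzini. Nondeterministic one-tape off-line Turing machines and their time complexity. arXiv:0905.1271, 2009.
\bibitem[Ros67]{Ros67} D.~J. Rosenkrantz. Matrix equations and normal forms for context-free grammars. \emph{J. ACM} 14, 1967.
\bibitem[SMFK91]{SMFK91} H.~Seki, T.~Matsumura, M.~Fujii, and T.~Kasami. On multiple context-free grammars. \emph{Theoret. Comput. Sci.} 88, 1991.
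\bibitem[Vil02]{Vil02} \'E.~Villemonte de la Clergerie. Parsing mildly context-sensitive languages with thread automata. \emph{Proc. COLING}, 2002.
\bibitem[VWJ87]{VWJ87} K.~Vijay-Shanker, D.~J. Weir, and A.~K. Joshi. Characterizing structural descriptions produced by various grammatical formalisms. \emph{Proc. ACL}, 1987.
\bibitem[Wei92]{Wei92} D.~J. Weir. Linear context-free rewriting systems and deterministic tree-walking transducers. \emph{Proc. ACL}, 1992.
\end{thebibliography}

\end{document}
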